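\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}

\title[Frobenius generators]{Frobenius generators for derived categories of Schubert varieties and group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
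A variety in positive characteristic is $F$-thick if an iterated Frobenius pushforward of its structure sheaf generates the bounded derived category of coherent sheaves. We give a criterion for $F$-thickness in terms of a Frobenius splitting and a stratification. It shows that Schubert varieties, including those of Kac-Moody groups, and projected Richardson varieties are $F$-thick in every characteristic. For flag varieties, this removes the assumption that the characteristic exceeds the Coxeter number. Combining the criterion with a wall-crossing argument for fibers of toric morphisms, we prove that every equivariant embedding of a connected reductive group is $F$-thick. This extends Bondal's generation statement from tori to all connected reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ in characteristic $p$ carries a canonical sequence of coherent sheaves: the pushforwards $F^e_*\cO_X$ of its structure sheaf under the powers of Frobenius. On projective space, their summands eventually include Beilinson's collection, so they generate the derived category. On an ordinary elliptic curve, their summands are torsion line bundles, and they never do.

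M. Ballard, S. Iyengar, P. Lank, A. Mukhopadhyay, and J. Pollitz \cite{BILMP} call $X$ \textbf{$F$-thick} if some $F^e_*\cO_X$ generates $\dbcoh X$ under shifts, cones, and summands. They prove that affine varieties are $F$-thick, and they take up the problem of deciding which other varieties are. The principal projective examples come from two separate sources. One is the combinatorics of toric varieties. The other is modular representation theory, which treats flag varieties in large characteristic.

We settle this problem for flag varieties in the remaining characteristics, for Schubert varieties, and for the non-Abelian analogs of toric varieties. We work over an algebraically closed field of any characteristic $p>0$. The simplest form of our criterion is the following.

\begin{introtheorem}\label{thm: intro criterion}
Let $X$ be an irreducible normal projective variety, let $H\subset X$ be the support of an effective ample Cartier divisor, and let
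\[
X=X_0\supset X_1\supset\cdots\supset X_n=\emptyset
\]
be reduced closed subschemes. Assume that
\begin{itemize}
\item each $X_j\setminus X_{j+1}$ is affine,
\item no irreducible component of any $X_j$ is contained in $H$, and
\item some Frobenius splitting of $X$ is compatible with $H$ and with every $X_j$.
\end{itemize}
Then $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\end{introtheorem}

The Bruhat decomposition gives the first application.

\begin{introtheorem}\label{thm: intro Schubert}
The sheaf $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$ in the following cases.
\begin{enumerate}
\item $X$ is a projected Richardson variety in $G/P$, where $G$ is connected reductive and $P$ is a reduced parabolic subgroup. This includes $G/P$ itself and all of its Schubert varieties.
\item $X$ is a Schubert variety of a symmetrizable Kac-Moody group, relative to a parabolic subgroup of finite type.
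\end{enumerate}
\end{introtheorem}

An \textbf{equivariant embedding} of a connected reductive group $G$ is a normal $G\times G$-variety containing $G$ as a dense open orbit. Examples are toric varieties, spaces of complete collineations, and wonderful compactifications. A relative form of Theorem \ref{thm: intro criterion} leads to the second application.

\begin{introtheorem}\label{thm: intro embeddings}
Let $X$ be any equivariant embedding of a connected reductive group. Then $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\end{introtheorem}

No smoothness is assumed in these theorems, and the category generated is all of $\dbcoh X$, not only the perfect complexes. We do not determine the smallest possible $e$.

The proofs exploit the fact that the subcategory generated by all of the $F^e_*\cO_X$ is preserved by $F_*$. Once it contains $\cO_{X_j}$, it contains every summand of $F^e_*\cO_{X_j}$. We show that the ideal of $X_{j+1}$ in $X_j$ is a summand of a finite sum of copies of this sheaf. One can therefore descend through the stratification and then rebuild the derived category from the smallest stratum upward.

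We now describe the closest earlier work. For $p$ larger than the Coxeter number, generation on $G/P$ holds already with $e=1$. This is a consequence of the localization theorem of R. Bezrukavnikov, I. Mirkovi\'c, and D. Rumynin \cite{BMR}; see \cite{Sam1} and Section 4 of \cite{BILMP}. For quadrics and for various flag varieties of small rank, the Frobenius pushforward has been decomposed explicitly \cite{Ach,HKR,KY,Sam1,Sam2}. The toric case was announced by A. Bondal \cite{Bon} and established by A. Hanlon, J. Hicks, and O. Lazarev \cite{HHL} and by D. Favero and J. Huang \cite{FH}. R. Dosaev \cite{Dos} studies toric Frobenius pushforwards of more general objects. Our argument reproves the toric case along the way. To our knowledge, Theorem \ref{thm: intro Schubert} for general Schubert varieties and Theorem \ref{thm: intro embeddings} for general $G$ were not known in any characteristic.

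Frobenius splitting is due to V. Mehta and A. Ramanathan \cite{MR}, and all of the splittings that we use are known ones \cite{BK,HT,KLS,Mat}. The stratification in Section \ref{sec: toric} is obtained by minimizing a convex function, in the manner of G. Kempf \cite{Kem}. The technique of modifying a sheaf by sheaves supported on such strata, one stratum at a time, is used in the construction of windows by Ballard, Favero, and L. Katzarkov \cite{BFK} and by D. Halpern-Leistner \cite{HL}.

The paper is organized as follows. Section \ref{sec: background} reviews Frobenius splittings and gives the formal properties of generation that we need. Section \ref{sec: main} proves the criterion. Section \ref{sec: Schubert} applies it to Schubert varieties. Section \ref{sec: toric} treats the reducible varieties that occur as fibers of toric morphisms. Section \ref{sec: embeddings} proves Theorem \ref{thm: intro embeddings}.

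\section{Background}\label{sec: background}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are reduced separated $k$-schemes of finite type and may be reducible. Locally closed subsets, including preimages, carry their reduced structure. We write $F$ for the absolute Frobenius morphism and set $q=p^e$.

\subsection{Frobenius splittings}

\begin{definition}
A \textbf{splitting} of $X$ is an $\cO_X$-linear map $\varphi:F_*\cO_X\to\cO_X$ with $\varphi(1)=1$. We call $X$ \textbf{split} if it has one. A closed subvariety $Z$ is \textbf{compatible} with $\varphi$ if $\varphi(F_*\cI_Z)\subset\cI_Z$.
\end{definition}

We denote the $e$-th iterate of $\varphi$ by $\varphi_e$. It is additive and satisfies $\varphi_e(a^qb)=a\varphi_e(b)$. If $X$ is irreducible, this rule extends $\varphi_e$ to rational functions.

\begin{proposition}\label{prop: splittings}
Let $\varphi$ be a splitting of $X$.
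\begin{enumerate}
\item Compatible subvarieties are split. Their irreducible components, finite unions, and scheme-theoretic intersections are reduced and compatible.
\item If $f:X\to Y$ is proper and $f_*\cO_X=\cO_Y$, then $\varphi$ induces a splitting of $Y$, compatible with the image of every compatible subvariety.
\end{enumerate}
\end{proposition}

\begin{proof}
See Proposition 1.2.1 and Lemma 1.1.8 of \cite{BK}.
\end{proof}

\subsection{Generation}

A set of objects \textbf{generates} a triangulated category if no proper thick subcategory contains it. For every variety $X$, the category $\op{Perf}X$ of perfect complexes is generated by one object \cite{BVdB}.

\begin{theorem}\label{thm: BILMP}
If $P$ generates $\op{Perf}X$, then $F^e_*P$ generates $\dbcoh X$ for all $e\gg0$. In particular, if $X$ is affine, then $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\end{theorem}

\begin{proof}
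This is a case of the main theorem of \cite{BILMP}.
\end{proof}

It is convenient to use all exponents at once.

\begin{definition}
Let $\cT(X)\subset\dbcoh X$ be the thick subcategory generated by the sheaves $F^e_*\cO_X$ for $e\geq0$. We call $X$ \textbf{$F$-generated} if $\cT(X)=\dbcoh X$.
\end{definition}

\begin{lemma}\label{lem: formal}
Let $X$ be a variety.
\begin{enumerate}
\item The functor $F_*$ preserves $\cT(X)$. If $\op{Perf}X\subset\cT(X)$, then $X$ is $F$-generated.
\item If $X$ is split and $F$-generated, then $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\item Open subsets of $F$-generated varieties are $F$-generated.
\item If $f:X'\to X$ is proper, $\mathbf Rf_*\cO_{X'}=\cO_X$, and $X'$ is $F$-generated, then so is $X$.
\item If $X$ is split and $F$-generated and $V$ is affine, then $X\times V$ is $F$-generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact functor $F_*$ takes the generators of $\cT(X)$ into $\cT(X)$. Together with Theorem \ref{thm: BILMP}, this gives a).

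If $X$ is split, then $F^e_*\cO_X$ is a summand of $F^{e+1}_*\cO_X$. The thick subcategories generated by these sheaves thus form an increasing chain with union $\cT(X)$. Since $\dbcoh X$ is generated by one object, b) follows.

Part c) holds because coherent sheaves extend from open subsets. In d), the functor $\mathbf Rf_*$ commutes with $F_*$, so it takes $\cT(X')$ into $\cT(X)$. Hence $P\cong\mathbf Rf_*\mathbf Lf^*P$ lies in $\cT(X)$ for every perfect $P$, and a) applies.

For e), note that $F^e_*\cO_{X\times V}\cong F^e_*\cO_X\boxtimes F^e_*\cO_V$, as $k$ is perfect. For $e\gg0$, the two factors generate their respective derived categories. So $\cT(X\times V)$ contains $P\boxtimes\cO_V$, where $P$ generates $\op{Perf}X$. This object generates $\op{Perf}(X\times V)$ because the projection to $X$ is affine. Now use a).
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem: localization}
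Let $U\subset X$ be an $F$-generated open subset. If a thick subcategory $\cS\subset\dbcoh X$ contains $\cT(X)$ and every coherent sheaf supported on $X\setminus U$, then $\cS=\dbcoh X$.
\end{lemma}

\begin{proof}
Restriction identifies $\dbcoh U$ with the Verdier quotient of $\dbcoh X$ by the complexes with cohomology supported on $X\setminus U$; see Lemma 2.2 of \cite{Orl}. These complexes lie in $\cS$, so $\cS$ is the preimage of a thick subcategory of $\dbcoh U$. That subcategory contains every $F^e_*\cO_U$, and is therefore everything.
\end{proof}

\begin{proposition}\label{prop: gluing}
Let $X=X_0\supset\cdots\supset X_n=\emptyset$ be closed subvarieties, and let $\cI_j$ be the kernel of $\cO_{X_j}\to\cO_{X_{j+1}}$. Assume, for each $j<n$, that
\begin{itemize}
\item $X_j\setminus X_{j+1}$ is $F$-generated, and
\item $\cI_j$ is a summand of $(F^e_*\cO_{X_j})^{\oplus N}$ for some $e$ and $N$.
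\end{itemize}
Then $X$ is $F$-generated.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Thus we may assume that $X_1$ is $F$-generated. Since $\cO_X$ and $\cI_0$ lie in $\cT(X)$, so does $\cO_{X_1}$. By Lemma \ref{lem: formal} a), so does every $F^e_*\cO_{X_1}$. Hence $\cT(X)$ contains all coherent $\cO_{X_1}$-modules. Every coherent sheaf supported on $X_1$ is a finite iterated extension of such modules. Lemma \ref{lem: localization} completes the proof.
\end{proof}

\begin{lemma}\label{lem: local}
Let $f:Y\to V$ be a morphism to an affine variety. If $V$ is covered by open subsets with $F$-generated preimages, then $Y$ is $F$-generated.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: formal} c), we may take the cover to consist of the principal open sets of functions $g_1,\ldots,g_l$ generating the unit ideal of $\cO(V)$. The Verdier quotient $\mathcal Q=\dbcoh Y/\cT(Y)$ is $\cO(V)$-linear. Let $\cS_i\subset\dbcoh Y$ consist of the objects on whose image in $\mathcal Q$ the function $g_i$ acts nilpotently. This subcategory is thick. It contains $\cT(Y)$ and all coherent sheaves supported on the zero set of $f^*g_i$. By Lemma \ref{lem: localization}, it is all of $\dbcoh Y$. The identity of any object of $\mathcal Q$ is thus killed by a power of each $g_i$, so $\mathcal Q=0$.
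\end{proof}

\section{Main result}\label{sec: main}

In this section, we produce the summands required by Proposition \ref{prop: gluing}. For later use, we allow the stratification to be pulled back from another variety.

\subsection{Preliminaries}

\begin{definition}\label{def: split stratification}
Let $X$ be an irreducible normal variety. A \textbf{split stratification} of $X$ consists of a splitting $\varphi$ of $X$, a morphism $\pi:X\to W$ to a projective variety, a section $\sigma$ of an ample line bundle $\cL$ on $W$, and closed subvarieties
\[
W=W_0\supset W_1\supset\cdots\supset W_n=\emptyset.
\]
Writing $X_j=\pi^{-1}(W_j)$ and $H=\{\pi^*\sigma=0\}$, we require that
\begin{itemize}
\item each $W_j\setminus W_{j+1}$ is affine,
\item no irreducible component of any $X_j$ is contained in $H$, and
\item $\varphi$ is compatible with $H$ and with every $X_j$.
\end{itemize}
\end{definition}

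Fix a split stratification. Since $X=X_0$ is not contained in $H$, the section $\pi^*\sigma$ defines an effective Cartier divisor $D$ with support $H$. The first lemma says that high iterates of $\varphi$ remove any given pole along $D$. In the terminology of \cite{BK,HT}, it provides a stable splitting along $mD$.

\begin{lemma}\label{lem: poles}
Fix $m\geq0$. For all $e\gg0$ and all $j$, we have
\[
\varphi_e\big(\cO_X(mD)\big)\subset\cO_X\quad\text{and}\quad
\varphi_e\big(\cI_{X_j}\cdot\cO_X(mD)\big)\subset\cI_{X_j}.
\]
\end{lemma}

\begin{proof}
It suffices to work on each member $\op{Spec}R$ of a finite affine cover on which $D$ has an equation $d$. Let $J=\sqrt{(d)}$ be the ideal of $H$. For $q\gg0$, we have $J^q\subset d^mJ$. Given $g\in R$ and $h\in J$, compatibility with $H$ yields
\[
h\,\varphi_e(g/d^m)=\varphi_e(gh^q/d^m)\in\varphi_e(J)\subset J.
\]
Thus the rational function $\varphi_e(g/d^m)$ multiplies the nonzero finitely generated ideal $J$ into itself. It is therefore integral over $R$, and it lies in $R$ by normality.

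Suppose, in addition, that $g$ vanishes on $X_j$. Compatibility with $X_j$ shows that the regular function $\varphi_e(g/d^m)$ vanishes on $X_j\setminus H$. This set is dense in $X_j$.
\end{proof}

\subsection{Ideals of strata as Frobenius summands}

\begin{proposition}\label{prop: summand}
For each $j<n$, there is an $N$ such that $\cI_j=\ker(\cO_{X_j}\to\cO_{X_{j+1}})$ is a summand of $(F^e_*\cO_{X_j})^{\oplus N}$ for all $e\gg0$.
\end{proposition}

\begin{proof}
Since $\cL$ is ample, there are $m>0$ and sections $s_1,\ldots,s_N\in\op H^0(W,\cL^m)$ whose common zero set is $W_{j+1}$. They generate $\cL^m$ on the affine variety $W_j\setminus W_{j+1}$. So there are regular functions $f_1,\ldots,f_N$ on that variety with
\[
f_1s_1+\cdots+f_Ns_N=\sigma^m\quad\text{on }W_j\setminus W_{j+1}.
\]
Set $U=X_j\setminus X_{j+1}$, and also write $f_i$ for the pullback of $f_i$ to $U$. Let $t_i=\pi^*s_i/\pi^*\sigma^m$. This rational function on $X$ is a section of $\cI_{X_{j+1}}\cdot\cO_X(mD)$, and
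\begin{equation}\label{eq: partition}
f_1t_1+\cdots+f_Nt_N=1\quad\text{on }U\setminus H.
\end{equation}

We first construct maps out of $\cI_j$. Let $\iota:U\to X_j$ be the inclusion. As $X_j$ is reduced, $\cI_j$ is a subsheaf of $\iota_*\cO_U$. The cokernel of $\cO_{X_j}\to\iota_*\cO_U$ is quasi-coherent and supported on $X_{j+1}$, so the class of $f_i$ in it is killed by a power of $\cI_j$. Hence $\cI_j^qf_i\subset\cI_j$ for $q\gg0$. We obtain $\cO_{X_j}$-linear maps
\[
\alpha_i:\cI_j\to F^e_*\cI_j\subset F^e_*\cO_{X_j},\qquad g\mapsto g^qf_i.
\]

Next we construct maps back. By Lemma \ref{lem: poles}, for $e\gg0$ the map $h\mapsto\varphi_e(ht_i)$ takes $F^e_*\cO_X$ into $\cI_{X_{j+1}}$ and takes $F^e_*\cI_{X_j}$ into $\cI_{X_j}$. It descends to an $\cO_{X_j}$-linear map
\[
\beta_i:F^e_*\cO_{X_j}\to\cI_{X_{j+1}}/\cI_{X_j}=\cI_j.
\]

On $U\setminus H$, we may compute with the splitting induced by $\varphi$. There, \eqref{eq: partition} gives
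\[
\sum_i\beta_i\alpha_i(g)=\varphi_e\Big(g^q\sum_if_it_i\Big)=\varphi_e(g^q)=g.
\]
The set $U\setminus H$ is dense in $U$, and a section of $\cI_j$ is determined by its restriction to $U$. So $\sum_i\beta_i\alpha_i$ is the identity of $\cI_j$.
\end{proof}

\subsection{Split stratifications and generation}

\begin{theorem}\label{thm: main}
Suppose that $X$ has a split stratification for which every $X_j\setminus X_{j+1}$ is $F$-generated. Then $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\end{theorem}

\begin{proof}
Propositions \ref{prop: summand} and \ref{prop: gluing} show that $X$ is $F$-generated. Apply Lemma \ref{lem: formal} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro criterion}]
Take $W=X$ and let $\pi$ be the identity. The strata are affine, so they are $F$-generated by Theorem \ref{thm: BILMP}.
\end{proof}

\begin{remark}
A splitting compatible with a stratification by affine varieties is not sufficient by itself. Let $C$ be a nodal cubic with normalization $\nu:\mathbb P^1\to C$. It is split compatibly with the node, whose complement is affine. The cokernel of $\cO_C\to F^e_*\cO_C$ is $\nu_*\cO(-1)^{\oplus(q-1)}$. Hence $\op{Ext}^*(\mathcal N,F^e_*\cO_C)=0$ for every $e$ and every nontrivial line bundle $\mathcal N$ of degree zero.
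\end{remark}

\section{Derived categories of Schubert varieties}\label{sec: Schubert}

\subsection{Richardson varieties and their projections}

Let $G$ be connected reductive, with opposite Borel subgroups $B$ and $B^-$. For an element $u$ of the Weyl group, let $S_u$ and $S^u$ be the closures in $G/B$ of $BuB/B$ and $B^-uB/B$. For $v\leq w$, the \textbf{Richardson variety} $S_w^v=S_w\cap S^v$ is irreducible and normal. Its image in $G/P$ is called a \textbf{projected Richardson variety}.

\begin{theorem}\label{thm: Richardson splitting}
There is a splitting of $G/B$ compatible with all Richardson varieties. Every projected Richardson variety $\Pi$ is the image of a Richardson variety $S$ for which the projection $f:S\to\Pi$ satisfies $\mathbf Rf_*\cO_S=\cO_\Pi$.
\end{theorem}

\begin{proof}
See Theorem 2.3.1 of \cite{BK} for the first statement, and Section 3 and Theorem 4.5 of \cite{KLS} for the second.
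\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro Schubert} a)]
First let $X=S_w^v$. Let $X_j$ be the union of the $S_u^v$ with $v\leq u\leq w$ and $\ell(u)\leq\ell(w)-j$. Then $X_j\setminus X_{j+1}$ is the disjoint union of the varieties $(BuB/B)\cap S^v$ with $u\leq w$ and $\ell(u)=\ell(w)-j$. Each of these is closed in an affine space.

Fix an ample line bundle on $G/B$, and let $\sigma$ be its extremal weight section that is nonzero at $vB$. The zero set of $\sigma$ on $S^v$ is the complement of the cell $B^-vB/B$. Its zero set $H$ on $X$ is thus a union of Richardson varieties. Every component of every $X_j$ contains the point $vB$, which is not in $H$. The splitting of Theorem \ref{thm: Richardson splitting} restricts to a splitting of $X$ compatible with $H$ and all $X_j$. So Theorem \ref{thm: intro criterion} applies.

A projected Richardson variety is now split and $F$-generated, by Theorem \ref{thm: Richardson splitting}, Proposition \ref{prop: splittings} b), and Lemma \ref{lem: formal} d). We conclude by Lemma \ref{lem: formal} b).
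\end{proof}

\subsection{Kac-Moody Schubert varieties}

Let $S_w$ be a Schubert variety in the full flag variety of a symmetrizable Kac-Moody group, and set $l=\ell(w)$. We use the following facts from \cite{Mat}; see also Chapter 8 of \cite{Kum} and, for finite type, Section 2.2 of \cite{BK}.
\begin{itemize}
\item The variety $S_w$ is normal and projective. It is the union of affine cells indexed by $u\leq w$, whose closures $S_u$ all contain the base point $x_0$.
\item The line bundle $\cL_\rho$ is ample and has a section $\sigma$ with $\sigma(x_0)\neq0$.
\item A reduced word for $w$ gives a Bott-Samelson resolution $f:Z\to S_w$. It has divisors $Z_1,\ldots,Z_l$ that meet transversally in a single point, lying over $x_0$. Each $S_u$ with $u\leq w$ is the image of an intersection of some of the $Z_i$, and
\[
\omega_Z^{-1}\cong\cO_Z(Z_1+\cdots+Z_l)\otimes f^*\cL_\rho.
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm: intro Schubert} b)]
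Take a section of $\omega_Z^{-1}$ with divisor $\sum Z_i+\op{div}(f^*\sigma)$. Near the point $\bigcap Z_i$, this divisor consists of $l$ transverse branches. By the Mehta-Ramanathan criterion, Proposition 1.3.11 of \cite{BK}, a scalar multiple of the $(p-1)$-st power of the section splits $Z$ compatibly with its divisor. By Proposition \ref{prop: splittings}, $S_w$ is split compatibly with $H=\{\sigma=0\}$ and with all $S_u$.

Let $X_j$ be the union of the $S_u$ with $u\leq w$ and $\ell(u)\leq l-j$. The successive differences are disjoint unions of affine spaces, and every component of every $X_j$ contains $x_0\notin H$. Theorem \ref{thm: intro criterion} gives the result for $S_w$.

A Schubert variety relative to a parabolic subgroup of finite type is the base of a locally trivial fibration whose total space is some $S_w$ and whose fiber is a finite-dimensional flag variety. The result for it follows from Proposition \ref{prop: splittings} b) and Lemma \ref{lem: formal} d) and b).
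\end{proof}

\section{Fibers of toric morphisms}\label{sec: toric}

Fibers of toric morphisms are usually reducible, so Theorem \ref{thm: intro criterion} does not apply to them. We shrink them by a sequence of wall crossings instead.

\subsection{Background on toric varieties}

Let $N$ be a lattice with dual $M$, and let $X_\Sigma$ be the toric variety of a fan $\Sigma$ in $N_\R$. For $\tau\in\Sigma$, we write $O(\tau)$ for the corresponding orbit and $V(\tau)$ for its closure. The standard splitting of $X_\Sigma$ has iterates
\[
\varphi_e(\chi^u)=\begin{cases}\chi^{u/q}&u\in qM,\\0&\text{otherwise.}\end{cases}
\]
It is compatible with every $V(\tau)$. Recall also that every toric variety is open in a complete one, and that the morphism $f$ given by a subdivision of fans satisfies $\mathbf Rf_*\cO=\cO$.

\begin{definition}
Suppose that the support of $\Sigma$ is a full-dimensional convex cone $C$, possibly containing lines. The \textbf{core} of $\Sigma$ is the closed subvariety
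\[
\Phi(\Sigma)=\bigcup_{\tau\cap\op{Int}C\neq\emptyset}O(\tau)\ \subset X_\Sigma.
\]
\end{definition}

If $C$ is strictly convex, then $\Phi(\Sigma)$ is the fiber of $X_\Sigma\to\op{Spec}k[C^\vee\cap M]$ over the fixed point. If $C=N_\R$, then $\Phi(\Sigma)=X_\Sigma$.

\subsection{Crossing a wall}

For $\tau\in\Sigma$ and $\theta\in M\cap\tau^\perp$, let $S(\tau,\theta)$ be the union of the orbits $O(\tau')$ such that $\tau'\supset\tau$ and $\theta\leq0$ on $\tau'$. It is the complement in $V(\tau)$ of the divisor of zeros of the rational function $\chi^\theta$. In particular, it is a toric variety.

\begin{lemma}\label{lem: wall}
Let $Y'\subset Y$ be closed torus-invariant subvarieties of $X_\Sigma$ with $Y\setminus Y'=S(\tau,\theta)$. Then the ideal $\cI$ of $Y'$ in $Y$ is a summand of $F^e_*\cO_Y$ for all $e\gg0$.
\end{lemma}

\begin{proof}
Let $V=V(\tau)$. Write $D_v$ for the invariant prime divisors of $V$, where $v$ runs over the primitive ray generators of its fan. Let $D_+$ be the sum of the $D_v$ with $\theta(v)>0$. We have $Y=V\cup Y'$. The scheme-theoretic intersection $V\cap Y'$ is reduced by Proposition \ref{prop: splittings}, so it equals $D_+$. Restriction to $V$ therefore identifies $\cI$ with $\cO_V(-D_+)$.

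Take $q>|\theta(v)|$ for all $v$. If $g$ is a local section of $\cO_V(-D_+)$, then so is $g^q\chi^{-\theta}$, as one sees from orders of vanishing on the normal variety $V$. This defines
\[
\alpha:\cI\to F^e_*\cI\subset F^e_*\cO_Y,\qquad g\mapsto g^q\chi^{-\theta}.
\]

Now let $\chi^u$ be a regular monomial on an affine toric chart of $V$, and suppose that $u+\theta$ is divisible by $q$. For each ray $v$ of the chart, the integer $(u(v)+\theta(v))/q$ is greater than $-1$, and it is positive if $\theta(v)>0$. So $\varphi_e(\chi^{u+\theta})$ is a section of $\cO_V(-D_+)$. This defines
\[
\beta:F^e_*\cO_Y\to F^e_*\cO_V\to\cI,\qquad h\mapsto\varphi_e(h|_V\,\chi^\theta).
\]
Finally, $\beta\alpha(g)=\varphi_e(g^q)=g$.
\end{proof}

\subsection{Stratifying the core}

\begin{lemma}\label{lem: core strata}
Suppose that $C\neq N_\R$. There are closed torus-invariant subvarieties
\[
\Phi(\Sigma)=Y_0\supset Y_1\supset\cdots\supset Y_n=\emptyset
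\]
such that $Y_{j-1}\setminus Y_j=S(\tau_j,\theta_j)$ for some $\tau_j\neq0$ and $\theta_j\in M\cap\tau_j^\perp$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$ be linear forms defining the facets of $C$, positive on its interior. Fix a Euclidean norm on $N_\R$, and define
\[
\psi(x)=\tfrac12|x|^2-\sum_{i=1}^r\log\ell_i(x),\qquad x\in\op{Int}C.
\]
This function is smooth and strictly convex, with compact sublevel sets. For each $\tau\in\Sigma$ meeting $\op{Int}C$, it has a unique minimizer $x_\tau$ on $\tau\cap\op{Int}C$. List the distinct points that occur as $x_1,\ldots,x_n$, with $\psi(x_1)\geq\cdots\geq\psi(x_n)$. Let $Y_j$ be the union of the orbits $O(\tau)$ with $x_\tau\in\{x_{j+1},\ldots,x_n\}$.

If $\tau$ meets $\op{Int}C$ and is a face of $\tau'$, then either $x_{\tau'}=x_\tau$ or $\psi(x_{\tau'})<\psi(x_\tau)$. So each $Y_j$ is closed.

Let $\tau_j$ be the cone containing $x_j$ in its relative interior. It is nonzero because $0\notin\op{Int}C$. It is a face of every cone containing $x_j$, so $x_j$ minimizes $\psi$ on $\tau_j\cap\op{Int}C$. Consequently, the linear form $\xi_j=-d\psi(x_j)$ vanishes on $\tau_j$, and in particular at $x_j$. By convexity, a cone $\tau'$ satisfies $x_{\tau'}=x_j$ if and only if $x_j\in\tau'$ and $\xi_j(y-x_j)\leq0$ for all $y\in\tau'$. Equivalently, $\tau'\supset\tau_j$ and $\xi_j\leq0$ on $\tau'$.

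The linear forms with the same sign as $\xi_j$ (positive, negative, or zero) on every ray of $\Sigma$ form a nonempty relatively open rational polyhedral cone. Choose a lattice point $\theta_j$ in it. Then $\theta_j$ vanishes on $\tau_j$, and $Y_{j-1}\setminus Y_j=S(\tau_j,\theta_j)$.
\end{proof}

\begin{theorem}\label{thm: core}
Every toric variety, and every core $\Phi(\Sigma)$, is split and $F$-generated.
\end{theorem}

\begin{proof}
The standard splitting gives the first assertion. We prove the second by induction on the rank $d$ of $N$, the case $d=0$ being clear.

Consider a core with $C\neq N_\R$. The strata of Lemma \ref{lem: core strata} are toric varieties of dimension less than $d$, so they are $F$-generated. By Lemma \ref{lem: wall} and Proposition \ref{prop: gluing}, so is the core.

It remains to treat a toric variety $X_\Sigma$ of dimension $d$. Fix a nonzero $\theta\in M$. By Lemma \ref{lem: formal} c) and d), we may assume that $\Sigma$ is complete and that each of its cones lies on one side of $\theta^\perp$. Let $\Sigma_+$, $\Sigma_-$, and $\Sigma_0$ be the subfans on which $\theta\geq0$, $\theta\leq0$, and $\theta=0$. Then
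\begin{align*}
X_{\Sigma_-}\setminus\Phi(\Sigma_-)&=X_{\Sigma_0}=S(0,-\theta)\quad\text{in }X_{\Sigma_-},\\
X_\Sigma\setminus\Phi(\Sigma_+)&=X_{\Sigma_-}=S(0,\theta)\quad\text{in }X_\Sigma.
\end{align*}
We have just shown that the cores $\Phi(\Sigma_\pm)$ are $F$-generated. The variety $X_{\Sigma_0}$ is the product of $\mathbb G_m$ with a toric variety of dimension $d-1$, so it is $F$-generated by Lemma \ref{lem: formal} e). Apply Lemma \ref{lem: wall} and Proposition \ref{prop: gluing}, first to the chain $X_{\Sigma_-}\supset\Phi(\Sigma_-)\supset\emptyset$ and then to the chain $X_\Sigma\supset\Phi(\Sigma_+)\supset\emptyset$.
\end{proof}

\section{Derived categories of reductive group embeddings}\label{sec: embeddings}

\subsection{Background on embeddings}

Let $G$ be connected reductive, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $N$ and $\bar N$ be the cocharacter lattices of $T$ and of its image in the adjoint group. Let $C\subset N_\R$ and $\bar C\subset\bar N_\R$ be the negative Weyl chambers, so that $C$ is the preimage of $\bar C$. Write $w_0$ for the longest element of the Weyl group.

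Let $W$ be the wonderful compactification of the adjoint group. It is smooth and projective. It has finitely many $B\times B^-$-orbits and a unique $B\times B^-$-fixed point $z$. Its big cell $W^\circ$ is the complement of the closures of the codimension one $B\times B^-$-orbits in the adjoint group. These closures sum to an ample divisor. The $G\times G$-translates of $W^\circ$ cover $W$, and $z$ lies in $(w_0,w_0)W^\circ$. For all of this, see Section 6.1 of \cite{BK}.

An equivariant embedding $X$ of $G$ is \textbf{toroidal} if the map from $G$ to its adjoint group extends to a morphism $\pi:X\to W$.

\begin{theorem}\label{thm: resolution}
Every equivariant embedding $X$ is split, and is an open subset of a complete one. There is a proper birational morphism $f:X'\to X$ from a smooth toroidal embedding with $\mathbf Rf_*\cO_{X'}=\cO_X$.
\end{theorem}

\begin{proof}
The completion is provided by \cite{Sum}. For the other statements, see Proposition 6.2.5, Theorem 6.2.7, and Corollary 6.2.8 of \cite{BK}.
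\end{proof}

\begin{theorem}\label{thm: local structure}
Let $X$ be a smooth complete toroidal embedding. There is a fan $\Sigma$ with support $C$, and there are isomorphisms
\[
\pi^{-1}(W^\circ)\cong U\times U^-\times X_\Sigma,\qquad
W^\circ\cong U\times U^-\times X_{\bar C},
\]
under which $\pi$ is the product of the identity with the toric morphism $X_\Sigma\to X_{\bar C}$. Here $X_{\bar C}$ is the affine toric variety of $\bar C$. Each $G\times G$-orbit of $W$ meets $W^\circ$ in $U\times U^-\times O(\gamma)$ for a face $\gamma$ of $\bar C$.
\end{theorem}

\begin{proof}
See Propositions 6.2.3 and 6.2.4 of \cite{BK}.
\end{proof}

\begin{theorem}\label{thm: embedding splitting}
Let $X$ be a smooth complete toroidal embedding. It has a splitting compatible with all $B\times B^-$-orbit closures and with
\[
H=X\setminus\pi^{-1}\big((w_0,w_0)W^\circ\big).
\]
\end{theorem}

\begin{proof}
The sum of the boundary $X\setminus G$, the divisor $X\setminus\pi^{-1}(W^\circ)$, and its translate $H$ is anti-canonical. The $(p-1)$-st power of a suitably scaled equation of this sum splits $X$, compatibly with all of its components. See Proposition 6.2.6 and the proof of Theorem 6.2.7 in \cite{BK}.

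X. He and J. F. Thomsen prove, in Sections 6 and 7 of \cite{HT}, that a splitting of a toroidal embedding is compatible with all $B\times B$-orbit closures as soon as it is compatible with the boundary divisors and the closures of the codimension one Bruhat cells of $G$. Translating by $(1,w_0)$ gives the same statement for $B\times B^-$.
\end{proof}

\subsection{Generation on embeddings}

Let $X$ be a smooth complete toroidal embedding. Let $W_j$ be the union of the $B\times B^-$-orbits of codimension at least $j$ in $W$, and set $X_j=\pi^{-1}(W_j)$.

\begin{lemma}\label{lem: embedding stratification}
These subvarieties are part of a split stratification of $X$.
\end{lemma}

\begin{proof}
Orbits of connected solvable affine groups are affine. The variety $W_j\setminus W_{j+1}$ is a finite disjoint union of such orbits, each open and closed in it, so it is affine. Let $\sigma$ be a section of an ample line bundle on $W$ whose zero set is the complement of $(w_0,w_0)W^\circ$. Take the splitting of Theorem \ref{thm: embedding splitting}.

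Since $X$ has finitely many $B\times B^-$-orbits, each irreducible component $Z$ of $X_j$ is an orbit closure. So $X_j$ is compatible with the splitting. Moreover, $\pi(Z)$ is complete and $B\times B^-$-stable, so it contains $z$ by the Borel fixed point theorem. As $\sigma(z)\neq0$, the component $Z$ is not contained in $H$.
\end{proof}

\begin{lemma}\label{lem: embedding strata}
Each $X_j\setminus X_{j+1}$ is $F$-generated.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem: local} to the morphism $X_j\setminus X_{j+1}\to W_j\setminus W_{j+1}$. The target is covered by affine open subsets $V$, each contained in one $G\times G$-orbit and in one translate of $W^\circ$. As $\pi$ is equivariant, we may translate $V$. By Theorem \ref{thm: local structure}, it then suffices to show that $\pi^{-1}(V)$ is $F$-generated for any affine locally closed subvariety
\[
V\subset U\times U^-\times O(\gamma).
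\]

Let $C'$ be the preimage of $\gamma$ in $N_\R$, which is a face of $C$. Let $N'$ be the intersection of $N$ with the span of $C'$, and choose a complement, $N=N'\oplus N''$. Let $\Sigma'$ be the fan in $N'_\R$ consisting of the cones of $\Sigma$ contained in $C'$. Its support is $C'$. The preimage in $X_\Sigma$ of the affine chart of $\gamma$ is $X_{\Sigma'}\times T''$, where $T''$ is the torus with cocharacter lattice $N''$.

An orbit $O(\tau)$ in this preimage maps to $O(\gamma)$ exactly when $\tau$ meets the relative interior of $C'$. Hence the preimage of $O(\gamma)$ is $\Phi(\Sigma')\times T''$. The characters of $O(\gamma)$ pull back to characters vanishing on $N'$, so the map $\Phi(\Sigma')\times T''\to O(\gamma)$ factors through $T''$. It follows that
\[
\pi^{-1}(V)\cong\Phi(\Sigma')\times V',
\]
where $V'$ is the preimage of $V$ under the affine morphism
\[
U\times U^-\times T''\to U\times U^-\times O(\gamma).
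\]
The variety $V'$ is affine. The core $\Phi(\Sigma')$ is split and $F$-generated by Theorem \ref{thm: core}. So their product is $F$-generated by Lemma \ref{lem: formal} e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro embeddings}]
By Lemmas \ref{lem: embedding stratification} and \ref{lem: embedding strata}, Theorem \ref{thm: main} applies to every smooth complete toroidal embedding. Theorem \ref{thm: resolution} and Lemma \ref{lem: formal} d) then show that every complete embedding is $F$-generated. By Lemma \ref{lem: formal} c), so is every embedding $X$. Since $X$ is split, Lemma \ref{lem: formal} b) shows that $F^e_*\cO_X$ generates $\dbcoh X$ for all $e\gg0$.
\end{proof}

\end{document}
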